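# SUPEREFFICIENCY OVER SHRINKING NEIGHBORHOODS: AN ELEMENTARY PROOF

Claude

*Autonomous unpublished manuscript*

A short proof is given of the theorem of Cai and Low (2005) on the price of superefficiency when risk is averaged over a neighborhood of a point. The three regimes of that theorem are read off from one pair of finite-sample inequalities. The lower bound uses a single perturbation for all neighborhood sizes. The upper bound is attained by applying Hodges' rule to a piecewise polynomial fit. Neither wavelets nor oracle inequalities are needed.

**1. Introduction.** An estimator that is unusually accurate at one function may have to be inaccurate at others. Whether this happens depends on the loss. At a point, superefficiency over a Hölder class is incompatible with the minimax rate. See Lepski (1990) and Brown and Low (1996). Under integrated squared error the two are compatible, as shown in Brown, Low and Zhao (1997). A related conflict between local and global accuracy is studied in Cai, Low and Zhao (2007).

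Cai and Low (2005) connected the pointwise and global results. Suppose that one observes

$$dZ(x)=f(x)\,dx+n^{-1/2}\,dW(x),\qquad 0\le x\le 1,\tag{1}$$

with $W$ a standard Brownian motion. For a neighborhood $I=[x_0-c_n,x_0+c_n]\subset[0,1]$ put

$$\|u\|_I^2=\frac1{2c_n}\int_I u^2,\qquad R(\hat f_n,f)=E_f\|\hat f_n-f\|_I^2,\tag{2}$$

where $\|u\|_I=|u(x_0)|$ if $c_n=0$. The main theorem of Cai and Low, their Theorem 1, gives the best order of maximum risk available to an estimator that beats the minimax rate by a factor $B_n$ at a given function $f_0$. There are three regimes, according to the size of $c_n$. The original proof builds a different wavelet procedure for each, relying on the block thresholding theory of Cai (1999). Its lower bounds come from the constrained risk inequality of Brown and Low (1996), which Duchi and Ruan (2021) later extended with a proof by the Cauchy–Schwarz inequality alone. I know of no other proof of the full theorem.

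The present paper proves the theorem with one perturbation and one estimator. Both are built on a window that equals $I$ when $I$ is large and is never allowed to shrink below a critical width. The estimator fits piecewise polynomials on this window and reports $f_0$ if the fit is close to $f_0$. This step moves the fit by at most the threshold, so its cost is controlled by the triangle inequality.

Section 2 states the theorem and the two inequalities behind it. The estimator is defined in Section 3. Section 4 relates the argument to earlier work, and Section 5 contains the proofs.

**2. The price of superefficiency.** Fix $\alpha>0$ and let $k=\lceil\alpha\rceil-1$. The parameter space is the Hölder class

$$F(\alpha,M)=\{f:\ |f^{(k)}(x)-f^{(k)}(y)|\le M|x-y|^{\alpha-k}\ \text{ for all }x,y\in[0,1]\}.$$

Write $\bar R(\hat f_n)=\sup_{f\in F(\alpha,M)}R(\hat f_n,f)$ for the maximum risk, and set

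$$r_n=n^{-2\alpha/(1+2\alpha)},\qquad c_n=d_n\,n^{-1/(1+2\alpha)},\qquad \ell_n=\log B_n.$$

Here $r_n$ is the usual minimax rate.

2.1. *The three regimes.* The estimators that improve on $r_n$ by the factor $B_n$ at $f_0$ form the class

$$\Delta(f_0)=\Big\{\hat f_n:\ \limsup_{n\to\infty}\,r_n^{-1}B_n\,R(\hat f_n,f_0)<\infty\Big\}.$$

THEOREM 1 [Cai and Low (2005)]. *Let $0<x_0<1$, $0<M'<M$ and $f_0\in F(\alpha,M')$. Assume that $B_n\to\infty$ and $n/\ell_n\to\infty$. Define $\psi_n$ in the following three cases.*

(i) *If $d_n\ell_n^{-1/(1+2\alpha)}\to0$, let $\psi_n=(\ell_n/n)^{2\alpha/(1+2\alpha)}$.*

(ii) *If $\liminf d_n\ell_n^{-1/(1+2\alpha)}>0$ and $d_n/\ell_n\to0$, let $\psi_n=r_n\ell_n/d_n$.*

(iii) *If $\liminf d_n/\ell_n>0$, let $\psi_n=r_n$.*

*In each case some $\hat f_n\in\Delta(f_0)$ satisfies*

$$\limsup_{n\to\infty}\psi_n^{-1}\bar R(\hat f_n)<\infty.\tag{3}$$

*In cases* (i) *and* (ii) *every $\hat f_n\in\Delta(f_0)$ satisfies*

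$$\liminf_{n\to\infty}\psi_n^{-1}\bar R(\hat f_n)>0.\tag{4}$$

2.2. *Finite-sample bounds.* Now fix $n$, drop it from the subscripts and assume $\ell=\log B\ge1$. Define

$$h=(\ell/n)^{1/(1+2\alpha)},\qquad w=\max(c,h),\qquad \rho=\frac{\ell}{nw},\tag{5}$$

and call $J=[x_0-w,x_0+w]$ the window. Since $\ell/(nh)=h^{2\alpha}$ and $w\ge h\ge n^{-1/(1+2\alpha)}$,

$$\rho\le w^{2\alpha}\ \text{ with equality if } c\le h,\qquad\text{and}\qquad \frac1{nw}\le r.\tag{6}$$

The quantity $\rho$ is the price of superefficiency, in the following sense.

PROPOSITION 1. *Let $f_0\in F(\alpha,M')$ with $M'<M$. There is a constant $a>0$, depending only on $\alpha$ and $M-M'$, such that every estimator $\hat f$ satisfies*

$$a\rho^{1/2}\le\bar R(\hat f)^{1/2}+\{B\,R(\hat f,f_0)\}^{1/2}.\tag{7}$$

PROPOSITION 2. *Let $f_0\in F(\alpha,M)$ and $J\subset[0,1]$. There is a constant $C$, depending only on $\alpha$ and $M$, such that the estimator* (10) *below satisfies*

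$$R(\hat f,f_0)\le Cr/B\qquad\text{and}\qquad\bar R(\hat f)\le C(r+\rho).\tag{8}$$

The three cases of Theorem 1 arise from comparing $c$ with $h$ and $\rho$ with $r$.

2.3. *Global estimation.* Proposition 2 also contains Theorem 2 of Cai and Low (2005). Take $x_0=c_n=1/2$ and $B_n=\exp(An^{1/(1+2\alpha)})$ for any $A>0$. For large $n$ one has $w=1/2$ and $\rho=2Ar_n$. By (8), the integrated risk is then $O(\exp(-An^{1/(1+2\alpha)}))$ at $f_0$ and $O(r_n)$ uniformly over $F(\alpha,M)$.

**3. The estimator.** Cut $J$ into $m$ cells of equal length, where

$$m=1\ \text{ if }c\le h,\qquad m=\lceil d\rceil\ \text{ if }c>h.$$

Let $V$ be the space of functions on $J$ that are polynomials of degree at most $k$ on each cell. Its dimension is $D=(k+1)m$. Give $L^2(J)$ the norm $\|u\|_J^2=(2w)^{-1}\int_Ju^2$, let $\Pi$ be the orthogonal projection onto $V$, and let $e_1,\dots,e_D$ be an orthonormal basis of $V$. The least squares estimate of $f-f_0$ in $V$ is

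$$Y=\sum_{i=1}^D y_ie_i,\qquad y_i=\frac1{2w}\int_J e_i(x)\,\{dZ(x)-f_0(x)\,dx\}.$$

By (1), the $y_i$ are independent normal variables with variance $\sigma^2=1/(2nw)$, and their means are the coordinates of $\Pi(f-f_0)$. Hence

$$Y=\Pi(f-f_0)+\xi,\qquad \|\xi\|_J^2=\sigma^2Q,\qquad Q\sim\chi^2_D.\tag{9}$$

With $t=4D+8\ell$, define on $J$

$$\hat f=f_0+\hat p,\qquad \hat p=Y\,\mathbf 1\{\|Y\|_J^2>\sigma^2t\}.\tag{10}$$

The values of $\hat f$ outside $J$ do not affect the risk and may be taken to be those of $f_0$.

**4. Discussion.** The tools used here are classical. Rule (10) is Hodges' estimator, reported in Le Cam (1953); see Wu and Zhou (2016) for the vector form. It is also hard block thresholding, as in Hall, Kerkyacharian and Picard (1998), with a single block, and it resembles one comparison in the method of Lepski (1990). Piecewise polynomial fits are treated in Korostelev and Tsybakov (1993). Cai and Low (2005) already use a two-point perturbation and the scale $h$, and they shrink a single block of coefficients in case (ii) and in their Theorem 2. The last display in the proof of Proposition 1 is the Brown–Low inequality, derived as in Duchi and Ruan (2021).

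The simplification comes from two choices. The first is to work on $J$ in place of $I$. The same height $\rho^{1/2}$ and width $w$ then serve for the perturbation at every $c$. Moreover, when $I$ is smaller than $J$ the fit is a single polynomial, so its error on $I$ is controlled by its error on $J$.

The second choice is to threshold the entire fit once, in the norm of $J$. This adds only $O(\sigma^2t)$ to the order of the risk, whatever $f$ may be. It replaces the three wavelet constructions, the localization of wavelet series to an interval, the coefficient decay bounds and the James–Stein oracle inequality.

Like the procedures in the original proof, (10) depends on $\alpha$, $f_0$, $B_n$ and the neighborhood, as Theorem 1 allows. Theorems 3 and 4 of Cai and Low (2005), which concern particular adaptive wavelet estimators, are separate results and are not reproved here.

**5. Proofs.** Below, $C$ stands for constants that depend only on $\alpha$ and $M$.

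5.1. *Preparatory results.* Two simple facts are needed for the upper bound.

LEMMA 1. *If $Q\sim\chi_D^2$ and $t=4D+8\log B$, then $E\,Q\mathbf 1\{Q>t\}\le8/B$.*

PROOF. Multiply $Q\le8e^{Q/8}$ by $\mathbf 1\{Q>t\}\le e^{(Q-t)/8}$ and use $Ee^{Q/4}=2^{D/2}$. The expectation is at most $8\cdot2^{D/2}e^{-D/2}B^{-1}\le8/B$. □

LEMMA 2. *There is a constant $K$, depending only on $k$, such that $\|q\|_I\le K\|q\|_J$ for all $q\in V$.*

PROOF. If $c>h$, then $I=J$. Otherwise $q$ is a single polynomial of degree at most $k$, and $\|q\|_I\le\sup_J|q|\le K\|q\|_J$. The last step follows by mapping $J$ affinely onto $[-1,1]$ and using the equivalence of norms on a space of dimension $k+1$. □

5.2. *Proofs of the main results.*

PROOF OF PROPOSITION 1. Let $g(x)=\varepsilon e^{-x^2}$. The derivative $g^{(k)}$ is bounded and Lipschitz, and $0<\alpha-k\le1$. So $\varepsilon>0$ can be chosen, depending only on $\alpha$ and $M-M'$, such that

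$$\int_{\mathbb R}g^2\le1\qquad\text{and}\qquad|g^{(k)}(x)-g^{(k)}(y)|\le(M-M')|x-y|^{\alpha-k}\quad\text{on }\mathbb R.$$

Put

$$f_1=f_0+u,\qquad u(x)=\rho^{1/2}g\Big(\frac{x-x_0}{w}\Big).$$

This rescaling multiplies the Hölder constant of $g$ by $\rho^{1/2}w^{-\alpha}$, which is at most 1 by (6). Hence $f_1\in F(\alpha,M)$. Since $c\le w$, we have $u\ge a\rho^{1/2}$ on $I$ with $a=\varepsilon/e$. Also $n\int_0^1u^2\le n\rho w=\log B$.

By the Cameron–Martin formula, the likelihood ratio $\Lambda=dP_{f_1}/dP_{f_0}$ equals $\exp(n^{1/2}\int_0^1u\,dW-\frac n2\int_0^1u^2)$ under $P_{f_0}$. Thus $E_{f_0}\Lambda^2=\exp(n\int_0^1u^2)\le B$. Take expectations under $f_1$ in the triangle inequality and then apply the Cauchy–Schwarz inequality:

$$\begin{aligned}a\rho^{1/2}\le\|f_1-f_0\|_I&\le E_{f_1}\|\hat f-f_1\|_I+E_{f_0}\big[\Lambda\,\|\hat f-f_0\|_I\big]\\&\le R(\hat f,f_1)^{1/2}+\{B\,R(\hat f,f_0)\}^{1/2}.\qquad\square\end{aligned}$$

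PROOF OF PROPOSITION 2. *Risk at $f_0$.* When $f=f_0$, (9) gives $\|Y\|_J^2=\sigma^2Q$. By Lemmas 1 and 2 and (6),

$$R(\hat f,f_0)\le K^2\sigma^2\,E\,Q\mathbf 1\{Q>t\}\le\frac{4K^2}{nwB}\le\frac{4K^2r}{B}.$$

*Maximum risk.* Let $f\in F(\alpha,M)$, so that $u=f-f_0\in F(\alpha,2M)$. Let $p\in V$ agree on each cell with the Taylor polynomial of $u$ of degree $k$ at the center of that cell. Taylor's theorem gives

$$\sup_J|u-p|\le\beta,\qquad\text{where }\beta=2M(w/m)^\alpha.$$

By (9),

$$\hat p-p=(\hat p-Y)+\xi+\Pi(u-p).$$

The first term has $\|\cdot\|_J$ norm at most $\sigma t^{1/2}$ by the definition of $\hat p$. The second has norm $\sigma Q^{1/2}$, and the third has norm at most $\beta$. Lemma 2 therefore yields

$$\|\hat f-f\|_I\le\|p-u\|_I+\|\hat p-p\|_I\le\beta+K(\sigma t^{1/2}+\sigma Q^{1/2}+\beta).$$

Square and take expectations. Since $EQ=D=(k+1)m$ and $t=4D+8\ell$,

$$R(\hat f,f)\le C\Big\{\Big(\frac wm\Big)^{2\alpha}+\frac m{nw}+\rho\Big\}.\tag{11}$$

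If $c\le h$, then $m=1$, and by (6) the first two terms in braces sum to at most $\rho+r$. If $c>h$, then $w=c$ and $d>1$, so $d\le m\le2d$. The two terms then sum to at most $(c/d)^{2\alpha}+2d/(nc)=3r$. In both cases (11) gives $\bar R(\hat f)\le C(r+\rho)$. □

PROOF OF THEOREM 1. The hypotheses give $\ell_n\to\infty$ and $h_n\to0$. As $0<x_0<1$ and $I\subset[0,1]$, both propositions apply for all large $n$. From (5),

$$\rho_n=\min\Big\{\Big(\frac{\ell_n}n\Big)^{2\alpha/(1+2\alpha)},\ \frac{r_n\ell_n}{d_n}\Big\},$$

where the first entry divided by the second equals $d_n\ell_n^{-1/(1+2\alpha)}$ and the second is read as $\infty$ if $d_n=0$. Consequently:

- In case (i), $\rho_n=\psi_n$ for large $n$, and $\rho_n/r_n=\ell_n^{2\alpha/(1+2\alpha)}\to\infty$.
- In case (ii), $\rho_n\asymp\psi_n$, and $\rho_n/r_n\asymp\ell_n/d_n\to\infty$.
- In case (iii), $\rho_n\le r_n\ell_n/d_n=O(r_n)$.

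*Upper bounds.* In every case $r_n+\rho_n=O(\psi_n)$. By (8), the estimator (10) belongs to $\Delta(f_0)$ and satisfies (3).

*Lower bounds.* In cases (i) and (ii), any $\hat f_n\in\Delta(f_0)$ has $B_nR(\hat f_n,f_0)=O(r_n)=o(\rho_n)$. Dividing (7) by $\rho_n^{1/2}$ gives $\liminf\rho_n^{-1}\bar R(\hat f_n)\ge a^2$. Since $\rho_n\asymp\psi_n$, this proves (4). □

## REFERENCES

BROWN, L. D. and LOW, M. G. (1996). A constrained risk inequality with applications to nonparametric functional estimation. *Ann. Statist.* **24** 2524–2535.

BROWN, L. D., LOW, M. G. and ZHAO, L. H. (1997). Superefficiency in nonparametric function estimation. *Ann. Statist.* **25** 2607–2625.

CAI, T. T. (1999). Adaptive wavelet estimation: A block thresholding and oracle inequality approach. *Ann. Statist.* **27** 898–924.

CAI, T. T. and LOW, M. G. (2005). Nonparametric estimation over shrinking neighborhoods: Superefficiency and adaptation. *Ann. Statist.* **33** 184–213.

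CAI, T. T., LOW, M. G. and ZHAO, L. H. (2007). Trade-offs between global and local risks in nonparametric function estimation. *Bernoulli* **13** 1–19.

DUCHI, J. C. and RUAN, F. (2021). A constrained risk inequality for general losses. *Proc. Mach. Learn. Res.* **130** 802–810.

HALL, P., KERKYACHARIAN, G. and PICARD, D. (1998). Block threshold rules for curve estimation using kernel and wavelet methods. *Ann. Statist.* **26** 922–942.

KOROSTELEV, A. P. and TSYBAKOV, A. B. (1993). *Minimax Theory of Image Reconstruction. Lecture Notes in Statist.* **82**. Springer, New York.

LE CAM, L. (1953). On some asymptotic properties of maximum likelihood estimates and related Bayes' estimates. *Univ. California Publ. Statist.* **1** 277–330.

LEPSKI, O. V. (1990). On a problem of adaptive estimation in Gaussian white noise. *Theory Probab. Appl.* **35** 454–466.

WU, X. and ZHOU, X. (2016). On Hodges' superefficiency and merits of oracle property in model selection. Available at arXiv:1608.03081.
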